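\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}} \def\Z{{\mathbb Z}} \def\E{{\mathbb E}} \def\P{{\mathbb P}}
\def\sH{{\cal H}} \def\sL{{\cal L}} \def\sN{{\cal N}}
\def\1{{\bf 1}} \def\eps{\varepsilon} \def\wt{\widetilde}

\begin{document}

\title{\Large\bf Boundary Harnack principle with explicit decay rate\\ in Lipschitz sets and its application}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study symmetric pure jump L\'evy processes whose L\'evy density is comparable to $|x|^{-d}/\Phi(|x|)$, where $\Phi$ satisfies weak scaling conditions. In smooth sets, the decay of positive harmonic functions at the boundary is described by a renewal function. We prove that in an arbitrary open set this rate is exact at almost every boundary point having an interior and an exterior cone: the quotient has a finite and strictly positive nontangential limit. Above any Lipschitz graph we obtain a global uniform boundary Harnack principle whose decay rate is the smooth one, corrected by averages of an $A_\infty$ weight. These are counterparts of the theorems of F.~and M.~Riesz and of Dahlberg on the normal derivative, and they appear to be new even for the fractional Laplacian. As an application, we extend the Pohozaev identity of Ros-Oton and Serra to all bounded Lipschitz sets.
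\end{abstract}

\section{Introduction}

Two kinds of information are usually sought about positive harmonic functions of a jump process that vanish outside an open set $D$. The first is that they all tend to zero at the same speed. This is the boundary Harnack principle, and for a large class of processes it needs no regularity of $D$ (see \cite{Bo, BKK, KSV, CC}). The second is the speed itself, which is what enters explicit estimates of exit times, Green functions and heat kernels. It has been identified in smooth sets and in special sets such as cones. Our aim is to identify it at almost every point of a rough boundary.

Let $d\ge2$, and let $X$ be a symmetric L\'evy process in $\R^d$ with generator
$$
\sL u(x)={\rm p.v.}\int_{\R^d}(u(y)-u(x))J(x-y)\,dy
$$
and characteristic exponent $\Psi$. We assume that there are an increasing function $\Phi$ and constants $\Lambda\ge1$ and $0<s_1\le s_2<1$ for which the following two conditions hold.

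\medskip\noindent
{\bf (A1):} $\Lambda^{-1}(R/r)^{2s_1}\le \Phi(R)/\Phi(r)\le \Lambda (R/r)^{2s_2}$ for $0<r\le R<\infty$.

\medskip\noindent
{\bf (A2):} $J$ is an even Borel function and $\Lambda^{-1}j(|x|)\le J(x)\le\Lambda j(|x|)$, where $j(r):=r^{-d}/\Phi(r)$.

\medskip\noindent
Neither continuity, homogeneity nor rotational invariance of $J$ is required. For a unit vector $\nu$, let $V_\nu$ be the renewal function of the ladder height process of $X\cdot\nu$. We normalize the Laplace exponent $\chi_\nu$ of that process by $\chi_\nu(i\theta)\chi_\nu(-i\theta)=\Psi(\theta\nu)$. All the functions $V_\nu$ are comparable to $V:=\Phi^{1/2}$. For $\sL=-(-\Delta)^s$ we have $V_\nu(t)=t^s/\Gamma(1+s)$.

Write $\delta_D(x)={\rm dist}(x,D^c)$. Kim, Song and Vondra\v{c}ek \cite{KSV} considered subordinate Brownian motions satisfying {\bf (A1)} and {\bf (A2)} that come from complete Bernstein functions. They proved that if $D$ has interior and exterior tangent balls of a fixed radius, then the decay rate is $V(\delta_D)$, with constants that are the same at all scales. Other isotropic processes were treated by Bogdan, Grzywny and Ryznar \cite{BGR}. For anisotropic operators of order $2s$, the rate $\delta_D^s$ was obtained by Ros-Oton and Weidner \cite{RW} in $C^{1,\alpha}$ sets, and by Grube and Ros-Oton \cite{GR} under a Dini-type condition on the normal. Some smoothness is necessary if the rate is to hold at every point, since the power at the vertex of a cone depends on the cone \cite{BB}.

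For Brownian motion, the correct statement in a Lipschitz set is Dahlberg's theorem \cite{Da}. The normal derivative of a positive harmonic function vanishing on the boundary exists and is positive almost everywhere, and its square is an $A_\infty$ weight. The proof of Jerison and Kenig \cite{JK} compares two identities. The normal derivative is the density of harmonic measure, and its square appears in the Rellich identity. For a jump process the first identity is missing, because harmonic measure is carried by the exterior of $D$ and not by $\partial D$.

The closest earlier work is that of Colombo, Fern\'andez-Real and Ros-Oton \cite{CFR}. They established a Dahlberg theory for this exterior harmonic measure in the stable case, by deriving from the Pohozaev identity square estimates on surfaces parallel to the boundary. Our inequality \eqref{e:rellich} is an estimate of that type. Such estimates do not prevent $(u/\delta_D^s)^2$ from concentrating on a null set of the boundary and tending to zero almost everywhere. To our knowledge, it has not been known whether this can happen.

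We show that it cannot. Let $u\ge0$ be a nonzero function which, inside some ball, is regular harmonic in $D$ and vanishes off $D$. Theorem \ref{t:cone} states that for an \emph{arbitrary} open set $D$ the nontangential limit
$$
\lim_{x\to z}\frac{u(x)}{V_{\nu(z)}(\delta_D(x))}\quad\text{exists and belongs to }(0,\infty)
$$
at almost every $z\in\partial D$ in that ball which has an interior and an exterior cone. Here $\nu(z)$ is the inner normal. This covers almost all boundary points of Lipschitz sets and of planar Jordan domains with rectifiable boundary. Theorem \ref{t:main} is the quantitative form. If $D$ lies above a Lipschitz graph, there is a weight $w\in A_\infty(\R^{d-1})$ such that the boundary Harnack principle holds, at all scales, with the decay rate
$$
V(\delta_D(x))\,\big(\text{average of $w$ over }B(\wt x,\delta_D(x))\big)^{1/2},\qquad x=(\wt x,x_d).
$$
Moreover, the maximal function of $u/V(\delta_D)$ is locally in $L^{2+\eps}$ and that of its reciprocal is locally in $L^\eps$.

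Section 2 collects consequences of {\bf (A1)} and {\bf (A2)}. In Section 3 we use translation invariance to attach to a harmonic function a measure on the boundary, which we call its flux. It is quadratic in the function, and it takes over the role of harmonic measure. Section 4 contains the main results. The central step is Proposition \ref{p:key}, which shows that the flux differs from a multiple of Lebesgue measure by an amount that is \emph{linear} in the $L^q$ flatness of the graph. Linearity matters, because Dorronsoro's theorem \cite{Do} makes the flatness only square summable. The passage from a square Carleson condition to $A_\infty$ is an idea of Fefferman, Kenig and Pipher \cite{FKP}. For second order operators, the plan of obtaining such a condition by comparison with flat solutions appears in \cite{DLM, BTZ}. In Section 5 we prove the Pohozaev identity in Lipschitz sets. It was proved for $C^{1,1}$ sets in \cite{RS2, RSV}.

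The assumptions are satisfied by the following processes:
\begin{description}
\item{(1)} the isotropic $2s$-stable process, $0<s<1$;
\item{(2)} the subordinate Brownian motions satisfying both scaling conditions of \cite{KSV}, with $\Phi(r)=1/\phi(r^{-2})$;
\item{(3)} the processes with $J(x)=a(x)|x|^{-d-2s}$, where $a$ is even and lies between two positive constants.
\end{description}

We write $n=d-1$, $e=(0,\dots,0,1)$, and $\sigma$ for $n$-dimensional Hausdorff measure. Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend only on $d,\Lambda,s_1,s_2$ and a bound for the Lipschitz constants involved. The same applies to the comparison $\asymp$. A cube $Q\subset\R^n$ has center $\xi_Q$, side $\ell(Q)$, volume $|Q|$ and concentric dilates $\lambda Q$. The mean of $g$ over a set $E$ is $\langle g\rangle_E$, and $[g](x,y):=g(x)-g(y)$. We fix a smooth radial probability density $\rho$ which is positive exactly on $B(0,1)$, and put $g^\eps=\rho_\eps*g$ with $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$.

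\section{Scaling conditions and harmonic functions}

Our class of processes is invariant under rotations and under the scaling $J\mapsto r^d\Phi(r)J(r\,\cdot)$. Replacing $\Phi$ by the comparable function $\int_0^r\Phi(t)t^{-1}dt$, we assume that $|j'(r)|\le Cj(r)/r$. Define
$$
\|u\|_{x,r}:=\Phi(r)\int_{\R^d}|u(y)|\,j(r+|y-x|)\,dy .
$$
These norms change by a bounded factor when $r$ does, or when $x$ moves by $O(r)$. If $g\ge0$ is nondecreasing in $x_d$, integration by parts gives
\begin{equation}\label{e:der}
\|\partial_dg\|_{x,r}\le Cr^{-1}\|g\|_{x,r}.
\end{equation}
For functions of finite norm, $\sL u$ is understood as a distribution.

Let $\tau_U$ be the exit time from an open set $U$. A function is regular harmonic in $U$ if $u(x)=\E_xu(X_{\tau_U})$ for $x\in U$. For a ball $B$, let $\sH(D,B)$ be the set of Borel functions $u:\R^d\to[0,\infty)$ which are regular harmonic in $D\cap B$ and vanish on $B\setminus D$. ``Nonzero'' means not zero almost everywhere. We use the following known facts.

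\begin{description}
\item{\bf (F1)} $\E_x\tau_{B(x,r)}\asymp\Phi(r)$. Nonnegative harmonic functions are continuous and satisfy the scale invariant Harnack inequality. Boundary points with an exterior cone are regular, so for Lipschitz $D$ the functions of $\sH(D,B)$ that are locally bounded in $B$ are continuous in $B$. These are standard consequences of the results of \cite{CK}.
\item{\bf (F2)} If $D$ is open, $z\in\partial D$ and $u,v\in\sH(D,B(z,2r))$, then $u(x)v(y)\le Cu(y)v(x)$ for $x,y\in D\cap B(z,r)$. See \cite{KSV} for subordinate Brownian motions, and \cite[Corollary 1.7]{CC} together with \cite{CK} in general.
\item{\bf (F3)} The function $h_\nu(x):=V_\nu((x\cdot\nu)^+)$ belongs to $\sH(\{x\cdot\nu>0\},B)$ for every ball $B$, and $V_\nu\asymp V$. The ladder height process has no drift, so $X$ almost surely does not leave a half-space at a point of its boundary. See \cite{Si}, \cite[Section 2]{BGR} and \cite[Chapter VI]{Ber}.
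\end{description}
By the L\'evy system formula, if $U\subset B(z,r)$ and $g\ge0$ vanishes on $B(z,3r/2)$, then
\begin{equation}\label{e:IW}
\E_xg(X_{\tau_U})\asymp \Phi(r)^{-1}\|g\|_{z,r}\,\E_x\tau_U,\qquad x\in U.
\end{equation}

\begin{lemma}\label{l:int}
Let $B=B(x,2r)$.
\begin{itemize}
\item[(a)] If $u\ge0$ is regular harmonic in $B$, then $u(x)\asymp\|u\|_{x,r}$.
\item[(b)] Let $\|u\|_{x,r}<\infty$. Suppose that $\sL u=0$ in $B$, or that $u\ge0$ in $\R^d$ and $\sL u\ge0$ in $B$. Then $|u|\le C\|u\|_{x,r}$ a.e.\ in $B(x,3r/2)$, and
$$
\iint_{B(x,r)^2}[u]^2J\le Cr^d\Phi(r)^{-1}\|u\|_{x,r}^2 .
$$
\item[(c)] Let $u$ be a difference of two functions in $\sH(D,B)$ of finite norm. Then $\sL u=0$ in $D\cap B$, $\sL|u|\ge0$ in $B$, and $|u|\le C\|u\|_{x,r}$ everywhere in $B(x,3r/2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the Harnack inequality $u\asymp u(x)$ on $B(x,r)$. The rest of the norm is at most $Cu(x)$ by \eqref{e:IW} with $U=B(x,r/2)$.

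(b) After mollifying we may assume that $u$ is smooth. Let $y\in B(x,3r/2)$, $|y'-y|<r/16$ and $U=B(y',r/8)$. Dynkin's formula and the Harnack inequality give
$$
|u(y)|\le\E_y|u|(X_{\tau_U})\le C\,\E_{y'}|u|(X_{\tau_U})=C\int|u(y'+z)|\,\pi(dz),
$$
where $\pi$ is the exit law from $B(0,r/8)$ under $\P_0$. Average over $y'$. By \eqref{e:IW}, the resulting kernel $r^{-d}\1_{B(0,r/16)}*\pi$ is at most $C\Phi(r)j(r+|\cdot|)$. This proves the first bound.

Next let $\phi$ be a cutoff equal to $1$ on $B(x,r)$ and supported in $B(x,5r/4)$. Since $\int\phi^2u\,\sL u\ge0$, we get
$$
\iint[\phi u]^2J\le\iint|u(y)u(y')|\,[\phi]^2J .
$$
The first bound and {\bf (A1)} give the required estimate of the right side.

(c) Let $U\subset B$ be a ball. On $\{\tau_{D\cap U}<\tau_U\}$ we have $u(X_{\tau_{D\cap U}})=0$. Hence $|u(y)|\le\E_y|u|(X_{\tau_U})$ for all $y\in U$, and the argument in (b) gives the pointwise bound. This inequality, and the mean value property in $D\cap B$, pass to mollifications. Dynkin's formula on small balls gives the other two claims.
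\end{proof}

Fix $L_1\ge1$. By a \emph{graph} we mean a function $f:\R^n\to\R$ with Lipschitz constant at most $L_1$, and we put $D_f=\{x_d>f(\wt x)\}$. The next lemma is the usual oscillation reduction, which goes back to \cite{Bo}. We need it in terms of our norms.

\begin{lemma}\label{l:osc}
There is $\theta>0$ with the following property. Let $D=D_f$, $z\in\partial D$, and let $h\in\sH(D,B(z,R))$ be nonzero.
\begin{itemize}
\item[(a)] For $r\le R/8$ and $r\le r'\le R$ we have $h(z+re)\asymp\|h\|_{z,r}$ and
$$
\frac{\|h\|_{z,r'}}{\Phi(r')}\le C\Big(\frac r{r'}\Big)^\theta\frac{\|h\|_{z,r}}{\Phi(r)},\qquad
\E_x\tau_{D\cap B(z,r)}\le C\Phi(r)\frac{h(x)}{\|h\|_{z,r}} .
$$
\item[(b)] Let $u$ be a difference of two functions in $\sH(D,B(z,R))$, and put $K=\|u\|_{z,R}/\|h\|_{z,R}$. Then $b=\lim_{D\ni x\to z}u(x)/h(x)$ exists, $|b|\le CK$, and
$$
\sup_{D\cap B(z,r)}\Big|\frac uh-b\Big|+\frac{\|u-bh\|_{z,r}}{\|h\|_{z,r}}\le CK\Big(\frac rR\Big)^\theta,\qquad r\le R/4 .
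$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lemma \ref{l:int}(a) shows that $h\asymp\|h\|_{z,r}$ on balls of radius $cr$ around $z+re/2$, $z+re$ and $z+3re$. With \eqref{e:IW}, the last of these balls gives the exit time bound. Put $N(r)=\|h\|_{z,r}/\Phi(r)$. The first ball shows that $B(z,r)$ carries a fixed fraction of the integral $N(r)$. On $B(z,r)$ we have $j(4r+|y-z|)\le2^{-d}j(r+|y-z|)$. So $N(4r)\le(1-c)N(r)$, and we iterate.

(b) Assume $K=1$. Put $r_k=4^{-k}R$ and $B_k=B(z,r_k)$. On $D\cap B(z,R/2)$, the function $\E_x|u|(X_{\tau_{D\cap B(z,R/2)}})$ dominates $|u|$. It is at most $C\|u\|_{z,R}$ there, by Lemma \ref{l:int}(c) and \eqref{e:IW}. Hence {\bf (F2)} gives $|u|\le Ch$ on $B_1$.

For $k\ge1$ let $a_k$ and $a_k+o_k$ be the infimum and supremum of $u/h$ on $D\cap B_k$, and put $o_0=1$. Fix an integer $p\ge1$. One of the functions $u-a_kh$ and $(a_k+o_k)h-u$ is at least $o_kh/2$ at the point $z+r_{k+p+1}e$. Call it $g$. On $D\cap B_{k+p}$ write $g=g'+g''$, where $g'$ and $g''$ are regular harmonic there with exterior values $g\1_{B_k}\ge0$ and $g\1_{B_k^c}$. By \eqref{e:IW} and (a),
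$$
|g''(x)|\le C\,\E_x\tau_{D\cap B_{k+p}}\sum_{i<k}o_iN(r_i)\le \epsilon_kh(x),\qquad
\epsilon_k:=C4^{-p\theta}\sum_{i<k}4^{-(k-i)\theta}o_i .
$$
Applying {\bf (F2)} to $g'$ and $h$, we get $g\ge(co_k-C\epsilon_k)h$ on $B_{k+p+1}$. Therefore
$$
o_{k+p+1}\le(1-c)o_k+C\epsilon_k ,
$$
with $c,C$ independent of $p$. Choose $p$ large and then $\theta'<\theta/2$ small. Induction gives $o_k\le C4^{-k\theta'}$. Finally,
$$
\Phi(r_k)^{-1}\|u-bh\|_{z,r_k}\le C\sum_{i\le k}o_iN(r_i)\le C4^{-k\theta'}N(r_k).
$$
We rename $\theta'$ as $\theta$.
\end{proof}

\begin{lemma}\label{l:profile}
For each graph $f$ there is a nonzero function $h$ which belongs to $\sH(D_f,B)$ for all balls $B$. It is unique up to a constant factor, and it is continuous. On vertical lines it is nondecreasing and locally absolutely continuous, and $\partial_dh\le Ch/\delta_{D_f}$ in $D_f$.
\end{lemma}

\begin{proof}
Let $D=D_f$ and $z\in\partial D$. Let $u_R(x)$ be the probability that $X$, started at $x$, visits $D+Re$ before time $\tau_D$. Then $u_R$ is nondecreasing in $x_d$ and belongs to $\sH(D,B(z,cR))$. By {\bf (F2)} and Lemma \ref{l:osc}(b), the functions $u_R/u_R(z+e)$ converge as $R\to\infty$, locally uniformly and in $\|\cdot\|_{z,1}$. By \eqref{e:IW} the mean value property passes to the limit $h$. Uniqueness follows from the same two results, and continuity from {\bf (F1)}.

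The bound on $\partial_dh$ follows from Lemma \ref{l:int}(b) applied to $\partial_dh^\eps$, together with \eqref{e:der} and Lemma \ref{l:int}(a). A continuous monotone function on a line which is locally Lipschitz off one point is locally absolutely continuous.
\end{proof}

We call $h$ a \emph{profile} of $f$. For an affine graph $A$ with upward unit normal $\nu$, we always use the profile $h_A:=V_\nu(\delta_{D_A})$.

\section{The flux of a harmonic function}

In this section $f$ is a graph, $D=D_f$, and $h$ is a profile of $f$. Put $z_\xi=(\xi,f(\xi))$ and
$$
k(\xi,t):=\frac{\|h\|_{z_\xi,t}}{V(t)}\asymp\frac{h(z_\xi+te)}{V(t)} .
$$
By Lemma \ref{l:int}(c), $\omega:=\sL h$ is a nonnegative Radon measure on $D^c$. Off $\overline D$ it has the density
\begin{equation}\label{e:omega}
\omega(z_\xi-te)=\int h(y)J(z_\xi-te-y)\,dy\asymp k(\xi,t)/V(t).
\end{equation}
We define the flux at scale $\eps$ by
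$$
m_\eps(\xi):=2\int_\R(\partial_dh^\eps\,\sL h^\eps)(\xi,t)\,dt .
$$
The integrand is nonnegative, and it vanishes at distance more than $\eps$ from $\partial D$. Every $g$ of finite norm satisfies
\begin{equation}\label{e:moll}
\eps^i|\nabla^ig^\eps(x)|+\Phi(\eps)|\sL g^\eps(x)|\le C\|g\|_{x,\eps},\qquad i=0,1,2.
\end{equation}
On the other hand, the ball $B(z_\xi,\eps/2)$ has $\omega$-measure at least $c\eps^dk(\xi,\eps)/V(\eps)$. The integral of $\partial_dh$ over this ball is at least $c\eps^{d-1}k(\xi,\eps)V(\eps)$. Hence
\begin{equation}\label{e:mk}
m_\eps(\xi)\asymp k(\xi,\eps)^2 .
\end{equation}
For a cube $Q$ we write $m_Q=m_{\ell(Q)}(\xi_Q)$ and $\|\cdot\|_Q=\|\cdot\|_{z_{\xi_Q},\ell(Q)}$. Nearby cubes of comparable size have comparable $m_Q$.

For an antisymmetric function $a(x,y)$ put
$$
I(g,a):=\frac12\iint W_g\,a\,J,\qquad W_g(x,y):=\partial_dg(x)g(y)-g(x)\partial_dg(y).
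$$
We first estimate $I$ when $a$ ignores the short jumps near the boundary. Put $M=400dL_1$. Fix a cube $Q$ of side $\ell$ and a height $t_0$.

We call $g\ge0$ \emph{adapted} to $(Q,t_0)$ if the following hold.
\begin{itemize}
\item $g$ has finite norm, and is nondecreasing and locally absolutely continuous on vertical lines.
\item Over $10Q$ we have $\sL g=0$ for $x_d>t_0+M\ell/8$, and $g=0$ for $x_d<t_0-M\ell/8$.
\end{itemize}
If $|f(\xi_Q)-t_0|\le L_1\ell$, then $h$ is adapted, and so is $h^\eps$ for $\eps\le\ell$.

Let $a$ be antisymmetric and continuously differentiable in the direction $(e,e)$, with derivative $a'$. We call $a$ \emph{admissible} for $(Q,t_0)$ if the following hold.
\begin{itemize}
\item $|a|+\ell|a'|\le C(1\wedge|x-y|/\ell)$.
\item $a(x,y)=0$ unless $x$ or $y$ lies in $3Q\times[t_0-8M\ell,t_0+8M\ell]$.
\item $a(x,y)=0$ if $|x-y|<\ell/2$ and $|x_d-t_0|<M\ell/4$.
\end{itemize}

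\begin{lemma}\label{l:block}
Let $g_1,g_2$ be adapted and let $a$ be admissible. With $\|\cdot\|=\|\cdot\|_{(\xi_Q,t_0),\ell}$,
$$
\iint|W_{g_1}a|J\le\frac{C|Q|}{\Phi(\ell)}\|g_1\|^2,\qquad
|I(g_1,a)-I(g_2,a)|\le\frac{C|Q|}{\Phi(\ell)}\|g_1-g_2\|\,\|g_1+g_2\| .
$$
\end{lemma}

\begin{proof}
Let $F,G$ be linear combinations of the functions $g_i$ and $\partial_dg_i$, and let $b$ be $a$ or $\ell a'$. We claim that
\begin{equation}\label{e:FG}
\iint|F(x)G(y)-F(y)G(x)|\,|b|\,J\le C\ell^d\Phi(\ell)^{-1}\|F\|\,\|G\| .
\end{equation}
For pairs with $|x-y|\ge\ell/2$ this follows from the definition of the norm. The remaining pairs contribute only if $x_d\ge t_0+M\ell/4$. They lie in $B\times B$ for one of boundedly many balls $B$ of radius $\ell$ such that $\sL F=\sL G=0$ in $2B$. There we bound the first factor by $|F(x)|\,|[G]|+|G(x)|\,|[F]|$. The Cauchy--Schwarz inequality, Lemma \ref{l:int}(b) and the bound $\int_{|z|<\ell}|z|^2J(z)dz\le C\ell^2/\Phi(\ell)$ give \eqref{e:FG}. The first assertion follows from \eqref{e:FG} and \eqref{e:der}.

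For the second, put $G=g_1-g_2$ and $S=g_1+g_2$. For the moment replace $J$ by $J\1_{\{|x-y|>\delta\}}$, so that all integrals converge absolutely. Antisymmetry and integration by parts in the direction $(e,e)$, along which $J$ is constant, give
\begin{align*}
I(g_1,a)-I(g_2,a)&=\frac12\iint\big(\partial_dG(x)S(y)+\partial_dS(x)G(y)\big)aJ\\
&=\iint\partial_dS(x)G(y)\,aJ+\frac12\iint S(x)G(y)\,a'J .
\end{align*}
Antisymmetrize both integrands, apply \eqref{e:FG} and \eqref{e:der}, and let $\delta\to0$.
\end{proof}

We now cut the neighborhood of the boundary into admissible pieces. Let $\eta:\R\to[0,1]$ be smooth, equal to $1$ on $[-M,M]$ and to $0$ off $[-2M,2M]$. For a dyadic cube $Q$ define
$$
\eta_Q^f(x,y):=\1_Q\Big(\frac{\wt x+\wt y}2\Big)\,\eta\Big(\frac{(x_d+y_d)/2-\langle f\rangle_Q}{\ell(Q)}\Big)\1_{\{|x-y|<\ell(Q)\}},\qquad
\zeta_Q^f:=\eta_Q^f-\sum_{Q'}\eta_{Q'}^f ,
$$
where $Q'$ runs over the children of $Q$. Off the diagonal, $\eta_Q^f=\sum_{P\subset Q}\zeta_P^f$. Here and below, sums are over dyadic cubes.

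Fix a dyadic cube $Q_0$ of side $r$. A \emph{test function for $Q_0$} is a function $\varphi$ on $\R^n$ that vanishes off $3Q_0$ and has Lipschitz constant at most $1/r$. We regard it as a function on $\R^d$ independent of $x_d$. Put
$$
S_Q(g,f):=I(g,[\varphi]\zeta_Q^f),\qquad T_Q(g,f):=I(g,[\varphi]\eta_Q^f),\qquad \lambda_Q:=\ell(Q)|Q|/r .
$$
Let $\sN$ be the set of dyadic cubes of side $r$ in $5Q_0$. Given $t_0$ with $|f(\xi_{Q_0})-t_0|\le L_1r$, put
$$
\psi(x):=\varphi(\wt x)\,\eta\Big(\frac{x_d-t_0}{4r}\Big),\qquad a^f:=[\psi]\Big(1-\sum_{Q\in\sN}\eta_Q^f\Big).
$$
By the choice of $M$, the function $a^f$ is admissible for $(Q_0,t_0)$, the function $(r/\ell(Q))[\varphi]\zeta_Q^f$ is admissible for $(Q,f(\xi_Q))$, and
\begin{equation}\label{e:split}
[\psi]=a^f+\sum_{Q\in\sN}[\varphi]\eta_Q^f .
\end{equation}

\begin{prop}\label{p:flux}
We have $\omega(\partial D)=0$ and
\begin{equation}\label{e:rellich}
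\int_{Q_0}k(\xi,\eps)^2d\xi\le Cm_{Q_0}|Q_0|,\qquad 0<\eps\le r.
\end{equation}
As $\eps\to0$, the measures $m_\eps\,d\xi$ converge vaguely to a measure $\mu$ with $\mu(Q)\le Cm_Q|Q|$ for all dyadic $Q$. Moreover,
\begin{equation}\label{e:rep}
\int\varphi\,d\mu=I(h,a^f)+\sum_{Q\in\sN}T_Q(h,f),
\end{equation}
\begin{equation}\label{e:T}
T_Q(h,f)=\sum_{P\subset Q}S_P(h,f),\qquad |T_Q(h,f)|\le Cm_Q\lambda_Q .
\end{equation}
\end{prop}

\begin{proof}
The sets $\{z_\xi+te:\xi\in P,\ \ell(P)/2<t\le\ell(P)\}$ are disjoint. Consider the pairs with one point in such a set and the other in $D^c$, at distance $O(\ell(P))$. They contribute at least $c\,\ell(P)|P|m_P$ to $\iint[h]^2J$. So Lemma \ref{l:int}(b) gives
\begin{equation}\label{e:hardy}
\sum_{P\subset Q}m_P\lambda_P\le Cm_Q\lambda_Q .
\end{equation}
By Lemma \ref{l:block}, the integral defining $S_P(h,f)$ converges absolutely with bound $Cm_P\lambda_P$. This proves \eqref{e:T}.

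Let $g=h^\eps$ with $\eps\le r$. Then $\partial_dg\,\sL g-g\,\sL\partial_dg={\rm p.v.}\int W_g(\cdot,y)J(\cdot-y)\,dy$. Multiply by $\psi$ and integrate by parts in $x_d$. Since $\psi=\varphi$ near $\partial D$, we obtain
\begin{equation}\label{e:cons}
I(h^\eps,[\psi])=2\int\psi\,\partial_dg\,\sL g+\int\partial_d\psi\;g\,\sL g=\int\varphi\,m_\eps\,d\xi .
\end{equation}
Let $\ell_\eps$ be the power of $2$ in $[\eps,2\eps)$. By \eqref{e:split}, the left side equals
$$
I(h^\eps,a^f)+\sum_{\ell(P)>\ell_\eps}S_P(h^\eps,f)+\sum_{\ell(P)=\ell_\eps}T_P(h^\eps,f),
$$
where $P$ runs over subcubes of the cubes in $\sN$. The first term is $O(m_{Q_0}|Q_0|)$ by Lemma \ref{l:block}. Every other term is $O(m_P\lambda_P)$. For the first sum this is again Lemma \ref{l:block}. For the second, \eqref{e:moll} gives $|W_{h^\eps}|\le C|x-y|\eps^{-2}\|h\|_P^2$ on the support of $\eta_P^f$.

Now \eqref{e:hardy}, \eqref{e:cons} and \eqref{e:mk} give \eqref{e:rellich}. Since $h^\eps\to h$ in norm, Lemma \ref{l:block} and dominated convergence show that \eqref{e:cons} tends to the right side of \eqref{e:rep}. This gives the assertions about $\mu$.

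Finally, \eqref{e:moll} implies $\omega(B(z_\xi,t))\le Ct^dk(\xi,t)/V(t)$. So the $\omega$-measure of the graph over $Q_0$ is at most $C(t/V(t))\int_{Q_0}k(\xi,t)d\xi$. This tends to $0$ with $t$, by \eqref{e:rellich} and $s_2<1$.
\end{proof}

\begin{lemma}\label{l:flat}
If $f=A$ is affine and $h=h_A$, then $m_\eps\equiv1$ for all $\eps>0$.
\end{lemma}

\begin{proof}
Let $\nu$ be the normal, and let $\Upsilon$ be the tail of the L\'evy measure of the ladder height process of $X\cdot\nu$. Vigon's identity \cite{Vi} states that $\Upsilon(t)=\int_0^\infty\Pi((t+y,\infty))V_\nu(dy)$, where $\Pi$ is the L\'evy measure of $X\cdot\nu$. The right side is the density of $\omega$ at distance $t$ from $D_A$. The Laplace transforms of $\Upsilon$ and $V_\nu(dy)$ are $\chi_\nu(\lambda)/\lambda$ and $1/\chi_\nu(\lambda)$, so their convolution equals $1$ on $(0,\infty)$.

Let $\bar\rho$ be the one-dimensional marginal of $\rho_\eps*\rho_\eps$. It is an even probability density. Changing from the vertical to the normal variable,
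$$
m_\eps=2\int_0^\infty\!\!\int_0^\infty\bar\rho(y+t)\Upsilon(t)\,dt\,V_\nu(dy)=2\int_0^\infty\bar\rho(t)\,dt=1. \qedhere
$$
\end{proof}

\section{Boundary Harnack principle with explicit decay rate in rough sets}

Put $q=2+2/n$. For a cube $Q$ and an affine function $A$, let
$$
\beta(Q,A):=\frac{\langle|f-A|^q\rangle_Q^{1/q}}{\ell(Q)},\qquad
\gamma(Q,A):=\sum_{i\ge0}2^{-i\vartheta}\beta(2^iQ,A).
$$
The constant $\vartheta>0$ is fixed in the next proof. We first compare $h$ with the profile of a half-space.

\begin{prop}\label{p:approx}
Let $h$ be a profile of a graph $f$, and let $A$ be an affine graph with $|A(\xi_Q)-f(\xi_Q)|\le L_1\ell(Q)$. Then
$$
\|h-\sqrt{m_Q}\,h_A\|_Q\le C\gamma(Q,A)\,\|h\|_Q .
$$
\end{prop}

\begin{proof}
Let $z=(\xi_Q,A(\xi_Q))$ and $\|\cdot\|_r=\|\cdot\|_{z,r}$. For $r\ge\ell(Q)$ put $\beta(r)=\beta((2r/\ell(Q))Q,A)$. Let $h_r$ be the function in $\sH(D_A,B(z,r))$ which equals $h$ off $B(z,r)$.

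\medskip\noindent{\it Step 1.} We claim that
\begin{equation}\label{e:repl}
\|h-h_r\|_r\le C\beta(r)\|h\|_r .
\end{equation}
By scaling assume $r=\Phi(1)=\|h\|_1=1$. Put $B=B(z,1)$, $U=D_A\cap B$ and $\tau=\tau_U$. For $x\in U$,
$$
h(x)-h_r(x)=\E_x[h(X_\tau);X_\tau\in B\setminus D_A]-\big(\E_xh(X_\tau)-h(x)\big).
$$
Both terms on the right are nonnegative. We integrate them over $U$, using the symmetry of the Green function of $U$ and the bound $\E_y\tau\le Ch_A(y)$ of Lemma \ref{l:osc}(a). For the first term we use the L\'evy system formula, {\bf (F3)}, and \eqref{e:omega} for $A$. For the second we apply Dynkin's formula to $h^\eps$ and let $\eps\to0$. The result is
$$
\int_B|h-h_r|\le C\int_{B\setminus D_A}\frac{h(y)\,dy}{V({\rm dist}(y,D_A))}+C\int_{\overline B}h_A\,d\omega .
$$
Both integrals on the right live between the two graphs. Put $g=|f-A|$, which is bounded by $C$ on $B(\xi_Q,1)$. The monotonicity of $h$, \eqref{e:omega} and $\omega(\partial D)=0$ bound the right side by
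$$
C\int_{B(\xi_Q,1)}V(g(\xi))\int_0^{g(\xi)}\frac{k(\xi,g(\xi))+k(\xi,t)}{V(t)}\,dt\,d\xi .
$$
Let $E_i=\{\xi\in B(\xi_Q,1):2^{-i-1}<g(\xi)\le2^{-i}\}$. By \eqref{e:rellich}, the functions $k(\cdot,t)$, $t\le C$, are bounded in $L^2(B(\xi_Q,1))$. Also $\int_0^sdt/V(t)\le Cs/V(s)$. So the Cauchy--Schwarz inequality shows that $E_i$ contributes at most $C2^{-i}|E_i|^{1/2}$. Since $|E_i|\le C\big(1\wedge(2^i\beta(1))^q\big)$ and $q>2$, the sum over $i$ is at most $C\beta(1)$. This proves \eqref{e:repl}.

\medskip\noindent{\it Step 2.} Let ${\cal E}(r)=\min_{b\ge0}\|h-bh_A\|_r/\|h\|_r\le1$, and let $b$ attain the minimum. Let $\lambda\le1/8$ and $v=V(\lambda r)/V(r)$. Apply Lemma \ref{l:osc}(b) in $D_A$ to $h_r-bh_A$ and $h_A$. With $b'=\lim_{x\to z}h_r/h_A\ge0$, we get
$$
\|h_r-b'h_A\|_{\lambda r}\le C\lambda^\theta v\,({\cal E}(r)+\beta(r))\|h\|_r .
$$
By {\bf (F2)}, $\|h_r\|_{\lambda r}\ge cv\|h_r\|_r$. By \eqref{e:repl}, $\|h-h_r\|_{\lambda r}\le C_\lambda\beta(r)\|h\|_r$. So if $\beta(r)$ is below a constant depending on $\lambda$, then $\|h\|_{\lambda r}\ge cv\|h\|_r$ and
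$$
{\cal E}(\lambda r)\le C\lambda^\theta{\cal E}(r)+C_\lambda\beta(r).
$$
For larger $\beta(r)$ this inequality is trivial. Fix $\lambda=2^{-p}$ with $C\lambda^\theta\le1/2$, and put $\vartheta=1/p$. Iteration gives ${\cal E}(\ell(Q))\le C\gamma(Q,A)$.

\medskip\noindent{\it Step 3.} Let $b$ be the minimizer for $r=\ell(Q)$. Then $\|bh_A\|_Q\le C\|h\|_Q$. The flux of $bh_A$ is $b^2$ by Lemma \ref{l:flat}. Hence \eqref{e:moll} and \eqref{e:mk} give $|m_Q-b^2|\le C\gamma(Q,A)m_Q$. Since $\sqrt{m_Q}\,\|h_A\|_Q\asymp\|h\|_Q$, we may replace $b$ by $\sqrt{m_Q}$.
\end{proof}

From now on $f$ has Lipschitz constant at most $L$. Let $A_Q$ be the affine function minimizing $\beta(Q,\cdot)$, and put $\beta(Q)=\beta(Q,A_Q)$ and $\gamma_Q=\gamma(Q,A_Q)$. Comparison with the constant $f(\xi_Q)$ shows that $|\nabla A_Q|\le C(d)L$, and that $|A_Q-f|\le C(d)L\ell(Q)$ on $5Q$. We take $L_1=C'(d)(1+L)$, so large that the preceding results apply to all affine functions used below. Define
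$$
\alpha_Q:=\sum_{P\subset5Q,\ \ell(P)\le\ell(Q)}\gamma_P\,\frac{\ell(P)|P|}{\ell(Q)|Q|}.
$$

\begin{lemma}\label{l:carleson}
Let $Q$ be a dyadic cube.
\begin{itemize}
\item[(a)] If $Q'$ is a child of $Q$, or a dyadic cube of side $\ell(Q)$ in $5Q$, then
$$
|\nabla A_{Q'}-\nabla A_Q|+|m_{Q'}/m_Q-1|\le C\gamma_Q .
$$
\item[(b)] $\sum_{P\subset Q}\alpha_P^2|P|\le C|Q|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $\beta(Q')\le\gamma(Q',A_Q)\le C\gamma_Q$. This bounds the difference of the gradients. For the second term, apply Proposition \ref{p:approx} to $(Q,A_Q)$ and to $(Q',A_Q)$, and subtract.

(b) Dorronsoro's theorem (\cite{Do}, see also \cite{DS}) states that $\beta(\xi+[-t,t]^n)^2\,d\xi\,dt/t$ is a Carleson measure with norm at most $CL^2$. It holds for $1\le q<2n/(n-2)$, and for every finite $q\ge1$ if $n\le2$. Our $q$ is in this range. Since also $\beta\le CL$, it follows that
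$$
\sum_{P\subset Q}\beta(2^iP)^2|P|\le C(1+i)|Q| .
$$
Comparing the minimizers on consecutive dilates gives $\beta(2^iP,A_P)\le C\sum_{l\le i}\beta(2^lP)$. So $\gamma_P\le C\sum_i2^{-i\vartheta}\beta(2^iP)$, and hence $\sum_{P\subset Q}\gamma_P^2|P|\le C|Q|$. Finally, by the Cauchy--Schwarz inequality,
$$
\alpha_P^2|P|\le C\sum_{P'\subset5P,\ \ell(P')\le\ell(P)}\gamma_{P'}^2|P'|\,\ell(P')/\ell(P).
$$
Summing over $P\subset Q$ finishes the proof.
\end{proof}

The next proposition is the central estimate. It cannot be read off Proposition \ref{p:approx} at a single scale, since the flux depends on $h$ arbitrarily close to the boundary. We use a different half-space for each piece $S_Q$. The errors are summable because the pieces are invariant under vertical translations.

\begin{prop}\label{p:key}
For every dyadic cube $Q_0$ and every test function $\varphi$ for $Q_0$,
$$
\Big|\int\varphi\,d\mu-m_{Q_0}\int\varphi\,d\xi\Big|\le C\alpha_{Q_0}m_{Q_0}|Q_0| .
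$$
\end{prop}

\begin{proof}
Let $Q$ be a dyadic cube and let $A$ be as in Proposition \ref{p:approx}. The means of $f$ and $A$ over $Q$, or over one of its children, differ by at most $C\beta(Q,A)\ell(Q)$. So $(r/\ell(Q))[\varphi](\zeta_Q^f-\zeta_Q^A)$ is $\beta(Q,A)$ times an admissible function. Lemma \ref{l:block} and Proposition \ref{p:approx} give
\begin{equation}\label{e:one}
|S_Q(h,f)-m_QS_Q(h_A,A)|\le C\gamma(Q,A)\,m_Q\lambda_Q .
\end{equation}

Next let $A,A'$ be any two affine graphs. The number $S_P(h_A,A)$ does not change when a constant is added to $A$. For each $P\subset Q$ separately, choose that constant so that $A(\xi_P)=A'(\xi_P)$, and use \eqref{e:one} with $A'$ in place of $f$. In this case $m_P=1$ and $\gamma(P,A)\le C|\nabla A-\nabla A'|$. Since $\sum_{P\subset Q}\lambda_P=2\lambda_Q$, we get from \eqref{e:T} that
\begin{equation}\label{e:two}
|T_Q(h_A,A)-T_Q(h_{A'},A')|\le C|\nabla A-\nabla A'|\,\lambda_Q .
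\end{equation}

Define
$$
\epsilon_Q:=\frac{|T_Q(h,f)-m_QT_Q(h_{A_Q},A_Q)|}{m_Q\lambda_Q}.
$$
By \eqref{e:T}, $\epsilon_Q\le C$. We have $T_Q=S_Q+\sum_{Q'}T_{Q'}$, where $Q'$ runs over the children of $Q$. Hence \eqref{e:one}, \eqref{e:two} and Lemma \ref{l:carleson}(a) give
$$
\epsilon_Q\le C\gamma_Q+\sum_{Q'}\frac{m_{Q'}\lambda_{Q'}}{m_Q\lambda_Q}\,\epsilon_{Q'}
\le C\gamma_Q+\sum_{Q'}\frac{\lambda_{Q'}}{\lambda_Q}\,\epsilon_{Q'} .
$$
In the second step we used $|m_{Q'}/m_Q-1|\le C\gamma_Q$ and $\epsilon_{Q'}\le C$. As $\sum_{Q'}\lambda_{Q'}=\lambda_Q/2$, iteration yields
\begin{equation}\label{e:three}
\epsilon_Q\le C\sum_{P\subset Q}\gamma_P\lambda_P/\lambda_Q .
\end{equation}

Finally, write \eqref{e:rep} for $f$ and for $A=A_{Q_0}$, with the same $t_0=f(\xi_{Q_0})$. By Lemma \ref{l:flat}, the flux of $h_A$ is Lebesgue measure. As in \eqref{e:one},
$$
|I(h,a^f)-m_{Q_0}I(h_A,a^A)|\le C\gamma_{Q_0}m_{Q_0}|Q_0| .
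$$
For $Q\in\sN$, \eqref{e:two} and Lemma \ref{l:carleson}(a) give
$$
|T_Q(h,f)-m_{Q_0}T_Q(h_A,A)|\le C(\epsilon_Q+\gamma_{Q_0})m_{Q_0}|Q_0| .
$$
Add these estimates and use \eqref{e:three}.
\end{proof}

Recall that a weight $w$ belongs to $A_\infty(\R^n)$ if $\langle w\rangle_Q\le C\exp\langle\log w\rangle_Q$ for all cubes $Q$.

\begin{prop}\label{p:weight}
We have $\mu=w\,d\xi$, where $w\in A_\infty(\R^n)$ with constant $C$. Moreover, $\langle w\rangle_Q\asymp m_Q$ for all cubes $Q$.
\end{prop}

\begin{proof}
By Lemma \ref{l:carleson}(b), for each $\delta>0$ every dyadic $Q$ contains a dyadic $P$ with $3P\subset Q$, $\ell(P)\ge c_\delta\ell(Q)$ and $\alpha_P\le\delta$. For small $\delta$, Proposition \ref{p:key} gives $\mu(3P)\ge cm_P|P|$. With Proposition \ref{p:flux}, this shows that
\begin{equation}\label{e:doubling}
\mu(Q)\asymp m_Q|Q| .
\end{equation}

For $t$ a power of $2$ and $p\in t\Z^n$, put
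$$
Q(p,t)=p+[0,t)^n,\qquad\varphi_{p,t}(\xi)=\prod_{i=1}^n\Big(1-\frac{|\xi_i-p_i|}t\Big)^+,\qquad Y_t(p)=t^{-n}\int\varphi_{p,t}\,d\mu .
$$
By \eqref{e:doubling}, $Y_t(p)\asymp m_{Q(p,t)}$. For $t\le r$ and $p_0\in r\Z^n$, multilinear interpolation gives $\varphi_{p_0,r}=\sum_p\varphi_{p_0,r}(p)\varphi_{p,t}$. Thus $\pi_t(p):=(t/r)^n\varphi_{p_0,r}(p)$ is a probability vector on $t\Z^n$, and
$$
Y_r(p_0)=\sum_p\pi_t(p)Y_t(p),\qquad \pi_{t/2}(p')=\sum_p\pi_t(p)\,2^{-n}\varphi_{p,t}(p').
$$
In particular, $Y_t(p)$ is the average of the numbers $Y_{t/2}(p')$ with weights $2^{-n}\varphi_{p,t}(p')$. Let $Q=Q(p,t)$. The numbers that occur are comparable to $m_Q$, and by Proposition \ref{p:key} they lie within $C\alpha_Qm_Q$ of $m_Q$. Taylor's formula, in which the linear term cancels, gives
$$
\log Y_t(p)-\sum_{p'}2^{-n}\varphi_{p,t}(p')\log Y_{t/2}(p')\le C\alpha_Q^2 .
$$
Multiply by $\pi_t(p)$, and sum over $p$ and over the scales. By Lemma \ref{l:carleson}(b),
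$$
\sum_p\pi_t(p)\log\frac{Y_r(p_0)}{Y_t(p)}\le C,\qquad t\le r.
$$
The negative terms add up to at least $-\sum_p\pi_t(p)Y_t(p)/Y_r(p_0)=-1$. So we may replace $\log$ by $\log^+$.

Let $w$ be the density of the absolutely continuous part of $\mu$. It is the a.e.\ limit of the dyadic averages of $\mu$. Every dyadic cube of side $r/2$ lies in $p_0+[-r/2,r/2]^n$ for some $p_0\in r\Z^n$, and $\varphi_{p_0,r}\ge2^{-n}$ there. Letting $t\to0$ and using Fatou's lemma, we obtain
\begin{equation}\label{e:log}
\langle\log^+(m_Q/w)\rangle_Q\le C
\end{equation}
for all dyadic $Q$. Hence $w\ge cm_Q$ on half of $Q$, and $\mu(Q)\le C\int_Qw$. As this holds for all dyadic cubes, $\mu$ is absolutely continuous. By comparison with dyadic cubes of similar size, \eqref{e:doubling} and \eqref{e:log} extend to all cubes. Together they give the $A_\infty$ condition.
\end{proof}

An open set $D$ has \emph{inner normal} $\nu$ at $z\in\partial D$ if, for each $\eps>0$, the points $x$ near $z$ with $(x-z)\cdot\nu>\eps|x-z|$ lie in $D$ and those with $(x-z)\cdot\nu<-\eps|x-z|$ do not. Nontangential limits are limits within the cones of the first kind. We say that $u$ has \emph{slope} $\kappa$ at such a point if
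\begin{equation}\label{e:slope}
\|u-\kappa h_\nu(\cdot-z)\|_{z,r}=o(V(r)),\qquad r\to0 .
\end{equation}
Suppose also that $u$ is harmonic in $D$ near $z$. By Lemma \ref{l:int}(b), $u(x)-\kappa h_\nu(x-z)=o(V(|x-z|))$ nontangentially. In these cones $\delta_D(x)\sim(x-z)\cdot\nu$, and $tV_\nu'(t)\le CV_\nu(t)$ by Lemma \ref{l:profile}. So \eqref{e:slope} implies that
\begin{equation}\label{e:nt}
u(x)/V_\nu(\delta_D(x))\to\kappa\quad\text{nontangentially as }x\to z .
\end{equation}

We can now prove the two main theorems.

\begin{thm}\label{t:main}
Assume {\bf (A1)} and {\bf (A2)}. Let $D=\{x_d>f(\wt x)\}$, where $f$ has Lipschitz constant at most $L$. There are a weight $w\in A_\infty(\R^{d-1})$ and constants $C,\eps>0$ such that the following hold for all $z\in\partial D$, all $r>0$ and all nonzero $u\in\sH(D,B(z,r))$.
\begin{itemize}
\item[(a)] For $x,y\in D\cap B(z,r/2)$,
$$
\frac{u(x)}{u(y)}\le C\,\frac{V(\delta_D(x))}{V(\delta_D(y))}
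\left(\frac{\langle w\rangle_{B(\wt x,\delta_D(x))}}{\langle w\rangle_{B(\wt y,\delta_D(y))}}\right)^{1/2}.
$$
\item[(b)] With $\Theta(p,t):=\dfrac{u(p+te)}{V(t)}\cdot\dfrac{V(r)}{u(z+re/4)}$,
$$
\int_{\partial D\cap B(z,r/4)}\ \sup_{0<t\le r/4}\big(\Theta(p,t)^{2+\eps}+\Theta(p,t)^{-\eps}\big)\,\sigma(dp)\le Cr^{d-1}.
$$
\item[(c)] At $\sigma$-almost every point of $\partial D\cap B(z,r)$, \eqref{e:slope} and \eqref{e:nt} hold with some $\kappa\in(0,\infty)$.
\end{itemize}
The constants $C,\eps$ and the $A_\infty$ constant of $w$ depend only on $d,\Lambda,s_1,s_2$ and $L$.
\end{thm}

\begin{proof}
Let $h$ be a profile of $f$, and let $w$ be as in Proposition \ref{p:weight}. By \eqref{e:mk}, $k(\xi,t)^2\asymp\langle w\rangle_{B(\xi,t)}$. With {\bf (F2)} this gives (a).

An $A_\infty$ weight satisfies $\langle w^a\rangle_Q\le C\langle w\rangle_Q^a$ for $a=1+\eps/2$ and for $a=-\eps/2$, provided $\eps$ is small (see \cite[Chapter 7]{Gr}). By Jensen's inequality, $k(\xi,t)^{-\eps/2}\le C\langle w^{-\eps/4}\rangle_{B(\xi,t)}$. Since $\Theta(z_\xi,t)\asymp k(\xi,t)/k(\wt z,r)$, part (b) follows from the Hardy--Littlewood maximal theorem in $L^{1+\eps/2}$ and in $L^2$.

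For (c), note that almost every $\xi$ has three properties. The function $f$ is differentiable at $\xi$. The point $\xi$ is a Lebesgue point of $w$ with $0<w(\xi)<\infty$. And, by Lemma \ref{l:carleson}(b), $\alpha_Q\to0$ as the dyadic cubes $Q\ni\xi$ shrink. For such $\xi$, Proposition \ref{p:key} gives $m_Q\to w(\xi)$. If $A$ is the tangent to $f$ at $\xi$, then $\gamma(Q,A)\to0$ by dominated convergence. So Proposition \ref{p:approx} shows that $h$ has slope $\sqrt{w(\xi)}$ at $z_\xi$. By Lemma \ref{l:osc}(b), $u$ has slope $b\sqrt{w(\xi)}$ there, where $b=\lim u/h$. Finally, $b>0$ by {\bf (F2)}.
\end{proof}

We call $z_\xi$ a \emph{good} point of $D_f$ if $\xi$ has the three properties in this proof. Below, a cone is an open circular cone cut off by a ball centered at its vertex.

\begin{thm}\label{t:cone}
Assume {\bf (A1)} and {\bf (A2)}. Let $D$ be any open set, $B$ a ball, and $u\in\sH(D,B)$ nonzero. Let $E$ be the set of $z\in\partial D\cap B$ that are the vertex of a cone contained in $D$ and of a cone contained in $D^c$. Then at $\sigma$-almost every $z\in E$ the set $D$ has an inner normal $\nu(z)$, and $u(x)/V_{\nu(z)}(\delta_D(x))$ has a nontangential limit in $(0,\infty)$.
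\end{thm}

\begin{proof}
Split $E$ into countably many parts. We may then assume that all its points have the same two cones, up to translation, and that its diameter is much smaller than their radii and than its distance to $B^c$. Let $D_1$ be the union of the interior cones, extended to infinity. Let $D_2$ be the complement of the closure of the union of the extended exterior cones. Each $D_i$ lies above a Lipschitz graph in suitable coordinates. Near $E$ we have $D_1\subset D\subset D_2$, and $E\subset\partial D_1\cap\partial D_2$.

Almost every $z\in E$ is good for both $D_1$ and $D_2$. Fix such a point. The inclusions force $D_1$, $D$ and $D_2$ to have the same inner normal $\nu$ at $z$. In the rest of the proof constants may depend on $z$ and $u$, and norms are centered at $z$ unless another center is shown.

For small $r$, let $u_i^r$ be the function in $\sH(D_i,B(z,r))$ that equals $u$ off $B(z,r)$. By the strong Markov property, for a small fixed $r_0$,
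$$
u_1^{r_0}\le u_1^r\le u\le u_2^r\le u_2^{r_0},\qquad r\le r_0 .
$$
The function $u_i^r$ has a slope $\kappa_i(r)\in(0,\infty)$ at $z$, and the intervals $[\kappa_1(r),\kappa_2(r)]$ are nested. It suffices to show that their lengths tend to zero.

If $y\in B(z,r)\setminus D_1$, then $(y-z)\cdot\nu\le o(r)$. Fix $\lambda\in(0,1/4)$. Lemma \ref{l:int}(c) and \eqref{e:slope} for $u_2^{r_0}$ give
$$
u_2^{r_0}(y)\le C\|u_2^{r_0}\|_{y,\lambda r}\le CV(\lambda r)+o(V(r)).
$$
As $\lambda$ is arbitrary, $\sup_{B(z,r)\setminus D_1}u_2^r=o(V(r))$. The function $u_2^r-u_1^r$ is regular harmonic in $D_1\cap B(z,r)$ and vanishes off $B(z,r)$. Hence it is $o(V(r))$ uniformly on $\R^d$.

Also $\|u_i^r\|_r\le\|u_2^{r_0}\|_r\le CV(r)$. Apply Lemma \ref{l:osc}(b) to $u_i^r$ and the profile of $D_i$, and use \eqref{e:slope} for that profile. For fixed $\lambda$ we get
$$
\|u_i^r-\kappa_i(r)h_\nu(\cdot-z)\|_{\lambda r}\le(C\lambda^\theta+o(1))V(\lambda r),\qquad i=1,2.
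$$
Therefore $\limsup_{r\to0}(\kappa_2(r)-\kappa_1(r))\le C\lambda^\theta$. Let $\lambda\to0$.
\end{proof}

\section{Pohozaev identity in Lipschitz sets}

In this section $\Omega$ is a bounded Lipschitz open set with inner normal $\nu$. For a bounded function $g$ vanishing off $\Omega$, let
$$
G_\Omega g(x)=\E_x\int_0^{\tau_\Omega}g(X_t)\,dt .
$$
This is the solution of $-\sL u=g$ in $\Omega$ that vanishes off $\Omega$. Constants may now depend on $\Phi$, $\Omega$ and $g$.

\begin{thm}\label{t:poh}
Assume {\bf (A1)} and {\bf (A2)}, and let $u=G_\Omega g$.
\begin{itemize}
\item[(a)] At $\sigma$-almost every $z\in\partial\Omega$, the quotient $u/V_{\nu(z)}(\delta_\Omega)$ has a nontangential limit $\kappa(z)$. Moreover, $\kappa\in L^{2+\eps}(\partial\Omega,\sigma)$ for some $\eps>0$.
\item[(b)] If $u\in W^{1,1}(\R^d)$, then
$$
\int_\Omega g\,\nabla u\,dx=\frac12\int_{\partial\Omega}\kappa^2\,\nu\,d\sigma .
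$$
If in addition $J$ is homogeneous of degree $-d-2s$, then
$$
\int_\Omega g\;x\cdot\nabla u\,dx=\frac{2s-d}2\int_\Omega gu\,dx+\frac12\int_{\partial\Omega}\kappa^2\,x\cdot\nu\,d\sigma .
$$
\end{itemize}
\end{thm}

\begin{proof}
(a) We may assume $g\ge0$. Locally $\Omega$ coincides with a set $D_f$, with profile $h$. For a boundary point $z$ and small $r$, write
$$
u=u_r+G_{\Omega\cap B(z,r)}g,\qquad u_r\in\sH(D_f,B(z,r)).
$$
By Lemma \ref{l:osc}(a), the second term is at most $Cr^\theta h$. Apply Lemma \ref{l:osc}(b) to $u_r$ and then let $r\to0$. We find that $u/h$ has a limit $b$ at $z$, and that $\|u-bh\|_{z,t}=o(\|h\|_{z,t})$ as $t\to0$. So \eqref{e:slope} and \eqref{e:nt} hold at every good point.

The same decomposition with a fixed $r$ shows that $|u|\le Ch$ near the boundary, and that for small $t$
\begin{equation}\label{e:dom}
\|u\|_{z_\xi,t}\le CV(t)k^*(\xi),\qquad k^*(\xi):=\sup_{t\le1}k(\xi,t).
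\end{equation}
By Theorem \ref{t:main}(b), $k^*\in L^{2+\eps}_{\rm loc}$.

(b) Let $Y$ be a constant vector field or $Y(x)=x$. Let $\Sigma_\eps$ be the closed $\eps$-neighborhood of $\partial\Omega$. Then $\sL u^\eps=-g^\eps$ on $\Omega\setminus\Sigma_\eps$, and $u^\eps=0$ off $\Omega\cup\Sigma_\eps$. Hence
\begin{equation}\label{e:pohe}
\int_{\R^d}(Y\cdot\nabla u^\eps)\,\sL u^\eps=-\int_{\Omega\setminus\Sigma_\eps}(Y\cdot\nabla u^\eps)\,g^\eps+\int_{\Sigma_\eps}(Y\cdot\nabla u^\eps)\,\sL u^\eps .
\end{equation}
The first term on the right tends to $-\int g\,Y\cdot\nabla u$.

In the second term we use a partition of unity and integrate first along vertical lines. By \eqref{e:moll} and \eqref{e:dom}, the integral over the line through $z_\xi$ is bounded by $Ck^*(\xi)^2$. If $z_\xi$ is good, \eqref{e:moll} and \eqref{e:slope} allow us to replace $u$ in this integral by $\kappa(z_\xi)h_\nu(\cdot-z_\xi)$, with error $o(1)$. We may also replace $\Sigma_\eps$ by the $\eps$-neighborhood of the tangent plane, since this changes the segment of integration by length $o(\eps)$. By Lemma \ref{l:flat}, the integral over the line tends to $\frac12\kappa^2\,Y\cdot\nu/\nu_d$. As $d\sigma=d\xi/\nu_d$, dominated convergence shows that the last term of \eqref{e:pohe} tends to $\frac12\int_{\partial\Omega}\kappa^2\,Y\cdot\nu\,d\sigma$.

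It remains to find the left side of \eqref{e:pohe}. Note that $u^\eps\in C_c^\infty(\R^d)$. For constant $Y$ the left side is zero, because $\sL$ is symmetric and commutes with translations. For $Y(x)=x$ and homogeneous $J$, scaling shows that it equals $\frac{2s-d}2\int u^\eps\sL u^\eps$. This tends to $-\frac{2s-d}2\int gu$, since $\Sigma_\eps$ contributes $O(\eps)$ by \eqref{e:moll} and \eqref{e:dom}.
\end{proof}

For the fractional Laplacian we obtain the identity of \cite{RS2}, with ``Lipschitz'' in place of ``$C^{1,1}$''.

\begin{corollary}
Let $\sL=-(-\Delta)^s$, and let $F\in C^{1,1}_{\rm loc}(\R)$ with $F(0)=0$. If $u$ is bounded and $u=G_\Omega(F'(u)\1_\Omega)$, then
$$
(2s-d)\int_\Omega uF'(u)\,dx+2d\int_\Omega F(u)\,dx
=\Gamma(1+s)^2\int_{\partial\Omega}\Big(\frac u{\delta_\Omega^s}\Big)^2\,x\cdot(-\nu)\,d\sigma ,
$$
where $u/\delta_\Omega^s$ denotes the nontangential limit.
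\end{corollary}

\begin{proof}
Put $t=\delta_\Omega(x)$. Iterating the interior estimates of \cite[Section 2]{RS1} on the rescaled ball $B(x,t/2)$ gives
$$
t|\nabla u(x)|\le C\Big(\sup_{B(x,t/2)}|u|+\|u\|_{x,t}+t^{2s}\Big).
$$
Near the boundary, the bound $|u|\le Ch$ and \eqref{e:dom} then give $|\nabla u(x)|\le Ct^{s-1}(1+k^*(\wt x))$, which is integrable. Since $u$ is continuous and vanishes off $\Omega$, it belongs to $W^{1,1}(\R^d)$. Now apply Theorem \ref{t:poh}(b), using $\int F'(u)\,x\cdot\nabla u=-d\int F(u)$ and $V_\nu(t)=t^s/\Gamma(1+s)$.
\end{proof}

\end{document}
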